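\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\T}{{\bf T}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Tiling flows by boxes: Rudolph's problem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudolph proved that the orbits of every free measure-preserving $\R^d$ action
can be tiled measurably by translates of $2^d$ boxes, and asked whether this
number is optimal. Kra, Quas and \c{S}ahin lowered it to $d+1$ and showed that
$d+1$ is optimal in the plane. We show that it is optimal in every dimension:
no action of completely positive entropy can be tiled by $d$ boxes.
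The tilings may have infinite local complexity, and we assume nothing about
their shears. We also show that $d+1$ boxes suffice to tile all orbits of any
free Borel $\R^d$ action, with no exceptional set.
\end{abstract}

\maketitle

\section{Definitions}

The orbits of an aperiodic measure-preserving flow can be cut measurably into
intervals of just two lengths \cite{Rudolph76}. One length is not enough, since
it would give the flow an eigenvalue. For actions of $\R^d$ the intervals are
replaced by boxes with sides parallel to the axes, and one asks how many
different boxes are needed.

A lower bound must rule out every way of assembling a given set of boxes. This
is difficult in dimension three and higher, because boxes slide past one
another along fault planes. The resulting tilings can have infinite local
complexity (ILC), and there is no a priori control on their offsets. ILC tilings
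are studied by Frank and Sadun \cite{FS}, for whom tile sizes and offsets
are continuous parameters, to be varied or observed at finite resolution.

\subsection{Boxes, tilings, and tiled actions}

Write $[d]=\{1,\ldots,d\}$. For $a\in(0,\infty)^d$ let $B(a)=\prod_j[0,a_j)$.
A {\em tile} is a translate $p+B(a)$, and $p$ is its {\em corner}.
A {\em tiling} is a partition of $\R^d$ into translates of boxes from a finite
list. Because our boxes are half-open, every line parallel to an axis meets a
bi-infinite sequence of consecutive tiles. The tilings by a fixed list of boxes
form a compact space in the metric of \cite{FS}.

Let $\R^d$ act in a Borel way on a standard Borel space $X$, and write the action
as $\omega\mapsto\omega+x$. A {\em Borel tiling} of the action is a Borel map
$\omega\mapsto\T_\omega$ into such a tiling space, with
$\T_{\omega+x}=\T_\omega-x$. If the action preserves a probability measure
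$\mu$, a {\em measurable tiling} is a Borel tiling of an invariant set of full
measure. A box {\em occurs} in it if the origin lies in a translate of that box
with positive probability. Boxes that do not occur are absent from almost every
$\T_\omega$, and we discard them.

A measure-preserving action has {\em completely positive entropy} if every
nontrivial finite partition has positive entropy under the subgroup $\Z^d$.
Translation of the Poisson point process is an example, since its restriction
to $\Z^d$ is a Bernoulli shift. It is free on an invariant set of full measure.

For $J\subset[d]$, the boxes $B(a)$ and $B(b)$ are {\em $J$-commensurable} if
$a_j/b_j\in\Q$ for all $j\in J$.

\subsection{The number of boxes}

Rudolph \cite{Rudolph88} tiled every free measure-preserving $\R^d$ action with
$2^d$ boxes, and asked whether fewer would do. Kra, Quas and \c{S}ahin
\cite{KQS} showed that $d+1$ boxes suffice. By analyzing the invariant measures
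on tilings of the plane by two rectangles, they also showed that an $\R^2$
action of completely positive entropy requires three. To our knowledge the
optimal number has remained unknown for every $d\ge3$.

\begin{thm}\label{lower}
Consider a measurable tiling of an $\R^d$ action with completely positive
entropy. For every nonempty $J\subset[d]$, the boxes that occur fall into at
least $|J|+1$ classes under $J$-commensurability. In particular, at least $d+1$
boxes occur.
\end{thm}

The upper bound has a Borel version, in which null sets cannot be ignored. This
was proved for $d=1$ by Slutsky \cite{Slutsky19}. Borel tilings by boxes of
variable size exist in all dimensions \cite{Slutsky17}, but we know of no
earlier theorem that uses finitely many boxes on all orbits when $d\ge2$.

\begin{thm}\label{upper}
Let $\alpha_1,\ldots,\alpha_d>0$, with $1,\alpha_1,\ldots,\alpha_d$ linearly
independent over $\Q$. Let $B_0$ be the unit cube, and let $B_j$ be the box
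whose $j$th side is $\alpha_j$ and whose other sides are $1$. Every free Borel
action of $\R^d$ has a Borel tiling by $B_0,\ldots,B_d$.
\end{thm}

Together with the Poisson example, these theorems answer Rudolph's question.

\begin{cor}
For every $d\ge1$, the least number of boxes that suffices to tile every free
measure-preserving $\R^d$ action is $d+1$. The least number that suffices for
every free Borel $\R^d$ action is also $d+1$.
\end{cor}

The proof of Theorem \ref{lower} uses three devices with parallels in \cite{FS}:
stretching tiles while keeping their combinatorics, building invariant measures
from tile frequencies weighted by volume, and counting ILC patterns at a fixed
resolution. We carry the stretching to its extreme and shrink all but one of the
boxes to nothing. The stretching is done with $\Q$-linear functions of the side
lengths, an idea that goes back to Dehn \cite{Dehn}. The strategy of finding a
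zero-entropy obstruction is that of \cite{KQS}.

The proof of Theorem \ref{upper} uses a hierarchy whose levels carry labels from
a compact continuum, like the supertiles of an ILC fusion rule. As in
\cite{Rudolph88, KQS, Slutsky19}, each level is fitted into the next with an
error, and the errors are summable.

\subsection{Outline}

In Section \ref{sec-resize} we show that a tiled action can be resized, one
coordinate at a time, without opening gaps. In Section \ref{sec-rigid} we find a
family of resizings that together locate all the tiles of one type, and deduce
that these tiles cannot be moved locally. In Section \ref{sec-complexity} we
turn this rigidity into a complexity bound and prove Theorem \ref{lower}.
Section \ref{sec-borel}, which is independent of the preceding three, proves
Theorem \ref{upper}. Section \ref{sec-geography} lists some remaining questions,
and the Appendix has two examples.

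\section{Resizing tiles}\label{sec-resize}

Throughout this section $(X,\mu)$ is a measure-preserving $\R^d$ action whose
$d$ coordinate flows are all ergodic. It is measurably tiled by boxes
$B(a^0),\ldots,B(a^{k-1})$, and $B(a^0)$ occurs. A translate of $B(a^s)$ is a
tile of {\em type} $s$. Let $V_j\subset\R$ be the $\Q$-span of
$a^0_j,\ldots,a^{k-1}_j$, and let $V=V_1\times\cdots\times V_d$. This group is
countable.

\subsection{Offsets}

An arbitrary tiling can have arbitrary real offsets along its faults.
Ergodicity restricts them to $V$.

\begin{lem}\label{coset}
For almost every $\omega$, the corners of $\T_\omega$ lie in a single coset
of $V$.
\end{lem}

\begin{proof}
Fix $j$. For $v\in\R^d$, let $E_v$ be the set of $\omega$ for which the tiles
containing $0$ and $v$ have corners whose $j$th coordinates differ by an element
of $V_j$. Along a line in direction $j$, the $j$th coordinates of successive
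corners differ by side lengths. Hence $E_v$ is invariant under the $j$th
coordinate flow.

The origin is almost surely interior to its tile. So there is an $\epsilon>0$
such that, when $|v|<\epsilon$, the points $0$ and $v$ share a tile with
positive probability. For these $v$ we get $\mu(E_v)=1$. Thus almost surely
$\omega+y\in E_v$ for all $y,v\in\Q^d$ with $|v|<\epsilon$. Every tile contains
a rational point, and any two rational points are joined by a chain of such
steps.
\end{proof}

\subsection{Invariant measures for resized tilings}

\begin{dfn}
A {\em resizing} is a pair $(F,S)$. Here $F=(f_1,\ldots,f_d):V\to\R^d$ acts on
the $j$th coordinate by a $\Q$-linear map $f_j:V_j\to\R$, and $S$ is a set of
types that contains $0$, such that $F(a^s)\in(0,\infty)^d$ for $s\in S$.

To resize $\T_\omega$, put one of its corners at the origin, replace each tile
$p+B(a^s)$ with $s\in S$ by $F(p)+B(F(a^s))$, and discard the other tiles.
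The resizing is {\em admissible} if, for almost every $\omega$, the new boxes,
indexed by the tiles they came from, partition $\R^d$.
\end{dfn}

Choosing a different corner only translates the result. The identity map, with
all types kept, is admissible.

\begin{prop}\label{resize}
Let $(F,S)$ be admissible, with $f_i$ the identity. Let $\varphi:V_i\to\R$ be
$\Q$-linear, with $\varphi(a^0_i)>0$ and $\varphi(a_i^s)\ge0$ for all $s\in S$.
Let $F'$ be $F$ with $f_i$ replaced by $\varphi$, and let
$S'=\{s\in S:\varphi(a^s_i)>0\}$. Then $(F',S')$ is admissible.
\end{prop}

The danger is that a line in direction $i$ might meet only tiles that are being
discarded. The coordinate flows of a resized tiling need not be ergodic, so this
has to be excluded by a separate argument.

\begin{proof}
We first put an invariant measure on the tilings resized by $(F,S)$. Let $Y$ be
the set of $\omega$ for which $\T_\omega$ has a corner at the origin. For Borel
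$E\subset Y$, its frequency is
\[
\nu(E)=\int \#\{p\in[0,1)^d:\ \omega+p\in E\}\,d\mu(\omega).
\]
This is a finite measure. It satisfies $\nu(E+v)=\nu(E)$ whenever $E$ and $E+v$
both lie in $Y$. Also $\nu(E)=0$ exactly when $\mu$-almost every orbit misses
$E$. We remove the null set of orbits on which Lemma \ref{coset} or
admissibility fails.

Let $X'$ be the set of pairs $z=(\omega,u)$ such that $\omega\in Y$, the tile
with corner $0$ has a type $s\in S$, and $u\in B(F(a^s))$. Given $x\in\R^d$, the
point $u+x$ lies in exactly one resized tile. Let $p=p(z,x)\in V$ be the corner
of the tile it came from, and put
\[
z+x=(\omega+p,\ u+x-F(p)).
\]
This is an action of $\R^d$ on $X'$. For fixed $x$, split $X'$ into countably
many pieces according to the value of $p$. On each piece the map is a
$\nu$-preserving map times a translation. Hence the action preserves
$\nu\times\text{Lebesgue}$, which we normalize to a probability measure $\mu'$.
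An invariant function on $X'$ depends only on the orbit of $\omega$ in $X$, so
$\mu'$ is ergodic for the full $\R^d$ action.

Define $h(z,x)=\varphi(p(z,x)_i)$. Since $\varphi$ is additive, $h$ is a
measurable real cocycle:
\[
h(z,x+y)=h(z,x)+h(z+x,y).
\]
Let $g(z)=\varphi(a^s_i)/a^s_i$, where $s$ is the type of the tile marked by $z$.
The $i$th coordinate has not yet been changed, so
\[
h(z,te_i)=\int_0^t g(z+\tau e_i)\,d\tau+O(1).
\]
By the ergodic theorem, $h(z,te_i)/t$ converges almost everywhere, as
$t\to\pm\infty$, to a function $\ell(z)$ with $\int\ell\,d\mu'=\int g\,d\mu'$.
This integral is positive, because $g\ge0$ and type $0$ occurs.

For any $x\in\R^d$ the cocycle identity gives
\[
h(z+x,te_i)-h(z,te_i)=h(z+te_i,x)-h(z,x).
\]
Both terms on the right have the distribution of $h(\cdot,x)$. After division by
$t$ they tend to zero in measure, whether or not they are integrable. Therefore
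$\ell(z+x)=\ell(z)$ almost everywhere, and $\ell$ is a positive constant.

By Fubini's theorem, for almost every $\omega$ the following holds on almost
every line in direction $i$ of the tiling resized by $(F,S)$: the sum of
$\varphi(a_i^s)$ over the tiles met by the line diverges in both directions.
These tiles have consecutive $i$th ranges $[p_i,p_i+a^s_i)$. Hence the intervals
$[\varphi(p_i),\varphi(p_i)+\varphi(a^s_i))$ are consecutive and cover $\R$.
The nonempty ones are the intersections of the line with the boxes of $(F',S')$.

So almost every point of $\R^d$ lies in exactly one of these boxes. As they have
finitely many shapes, they form a locally finite family. Every point $x$ lies in
the same half-open boxes as all points of a small cube
$x+[0,\epsilon)^d$, so it also lies in exactly one.
\end{proof}

\section{Rigidity}\label{sec-rigid}

We keep the setting of Section \ref{sec-resize}. We now assume that there are
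exactly $d$ boxes $B(a^0),\ldots,B(a^{d-1})$, and that they satisfy a matching
condition:
\begin{itemize}
\item[(M)] For every $j\in[d]$ there is a bijection
$\sigma:[d]\setminus\{j\}\to\{1,\ldots,d-1\}$ such that
$a_i^{\sigma(i)}/a_i^0\notin\Q$ for all $i\ne j$.
\end{itemize}
In other words, whichever direction we set aside, the other types can be
distinguished from type $0$ using one of the remaining directions each.
Section \ref{sec-complexity} reduces Theorem \ref{lower} to this case.

Choose $\Q$-linear maps $\psi_j:V_j\to\R$ with kernel exactly $\Q a^0_j$, and put
\[
c_{sj}=\psi_j(a^s_j)/a^s_j .
\]
Thus $c_{sj}\ne0$ if and only if $a^s_j/a^0_j\notin\Q$. When $c_{sj}\neq0$ we
define $\varphi_{sj}:V_j\to\R$ by $\varphi_{sj}(x)=x-\psi_j(x)/c_{sj}$. For every
type $r$,
\begin{equation}\label{lengths}
\varphi_{sj}(a^r_j)=a^r_j\left(1-\frac{c_{rj}}{c_{sj}}\right).
\end{equation}
So $\varphi_{sj}$ leaves type $0$ unchanged and flattens type $s$. It may give
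other types negative length. To avoid this we must choose carefully which type
to flatten in which direction.

\subsection{A tree of directions}

The next lemma is a form of duality for the assignment problem. Compare the
linkage trees of Sturmfels and Zelevinsky \cite{SZ}.

\begin{lem}\label{tree}
There are weights $\lambda_1,\ldots,\lambda_d>0$, and a tree with vertex set
$[d]$ whose edges are labeled bijectively by $1,\ldots,d-1$, with the following
property. If the edge $s$ joins $i$ and $j$, then
\[
\lambda_i|c_{si}|=\lambda_j|c_{sj}|=m_s>0,
\qquad\text{where } m_s=\max_{l}\lambda_l|c_{sl}|.
\]
\end{lem}

\begin{proof}
Among all bijections $\sigma$ from the directions $1,\ldots,d-1$ to the types
$1,\ldots,d-1$, take one that maximizes $\prod_i|c_{\sigma(i)i}|$. By (M) the
maximum is positive. Renumber the types so that $\sigma(i)=i$.

Form a directed graph on $[d]$, with an arc $l\to i$ whenever $i\le d-1$,
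$l\neq i$ and $c_{il}\ne0$. Give this arc the gain $|c_{il}|/|c_{ii}|$, and let
the gain of a path be the product of the gains of its arcs. No cycle passes
through $d$. Every cycle has gain at most $1$, since otherwise we could improve
$\sigma$ by assigning each type $i$ on the cycle to the preceding direction.

Every $i\le d-1$ can be reached from $d$. Indeed, let $\sigma'$ be the bijection
that (M) provides when $i$ is set aside. The sequence
$d,\sigma'(d),\sigma'(\sigma'(d)),\ldots$ has no repetitions, because $\sigma'$
is injective and never takes the value $d$. It follows arcs, and it can only
stop at $i$.

Let $\lambda_d=1$, and let $\lambda_i$ be the largest gain of a path from $d$
to $i$. As cycles have gain at most $1$, this is well defined, and
$\lambda_i|c_{ii}|\ge\lambda_l|c_{il}|$ for all $l$. For each $i\le d-1$, choose
a path of largest gain from $d$ to $i$ with as few arcs as possible. If its last
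arc is $l\to i$, then $\lambda_i|c_{ii}|=\lambda_l|c_{il}|$, and we join $l$ to
$i$ by an edge labeled $i$. The vertex $l$ is reached with largest gain in fewer
steps than $i$. So these $d-1$ edges connect every vertex to $d$, and form
a tree.
\end{proof}

\subsection{Resizing along the tree}

For each $j\in[d]$ we define $\Phi_j:V\to\R^d$ as follows. In coordinate $j$ it
is the identity. In coordinate $i\ne j$ it is $\varphi_{si}$, where $s$ is the
first edge on the path from $i$ to $j$. Each edge is used exactly once. Hence
$\Phi_j(a^0)=a^0$, while $\Phi_j(a^s)$ has a zero coordinate for every $s\ge1$.

Suppose that the edge $s$ joins $i$ and $j$. Then $\Phi_i$ and $\Phi_j$ agree in
all coordinates other than $i$ and $j$. Let $\Psi_s$ agree with them there, and
be $\varphi_{si}$ in coordinate $i$ and $\varphi_{sj}$ in coordinate $j$. We
obtain $\Psi_s$ from $\Phi_j$ by applying $\varphi_{sj}$ to the $j$th coordinate,
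and likewise from $\Phi_i$. Therefore
\begin{equation}\label{factor}
\Phi_i(p)=\Phi_i(p')\ \text{ or }\ \Phi_j(p)=\Phi_j(p')
\quad\Longrightarrow\quad \Psi_s(p)=\Psi_s(p').
\end{equation}

\begin{lem}\label{injective}
For almost every $\omega$, after translating a corner of $\T_\omega$ to the
origin, each $\Psi_s$ is injective on the corners of the tiles of type $0$.
\end{lem}

\begin{proof}
In each coordinate $l$, the map $\Psi_s$ has the form $\varphi_{e(l)l}$ for an
edge $e(l)$ incident to $l$. Every edge appears as some $e(l)$. Starting from
the identity resizing, we install these $d$ maps one at a time, in order of
nonincreasing $m_{e(l)}$.

Consider the step for coordinate $l$, and write $e=e(l)$. Every type $r\geq1$
with $m_r>m_e$ has been flattened and discarded at an earlier step. So each
remaining type $r\ge1$ satisfies
\[
\lambda_l|c_{rl}|\le m_r\le m_e=\lambda_l|c_{el}|.
\]
By \eqref{lengths} we have $\varphi_{el}(a^r_l)\ge0$ for these types, and
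$\varphi_{el}(a^0_l)=a^0_l$. Thus Proposition \ref{resize} applies at every step.

At the end, $(\Psi_s,\{0\})$ is admissible. Distinct tiles of type $0$ are sent
to disjoint boxes, which have distinct corners.
\end{proof}

Call $\omega$ {\em good} if it satisfies the conclusions of Lemmas \ref{coset}
and \ref{injective}.

\subsection{Local moves}

\begin{thm}\label{rigid}
Let $\omega$ be good, and let $\T'$ be any tiling by the same boxes that differs
from $\T_\omega$ in finitely many tiles. Then $\T'$ and $\T_\omega$ have the
same tiles of type $0$.
\end{thm}

\begin{proof}
Put a corner of $\T_\omega$ at the origin, so that all its corners lie in $V$.
The corners of $\T'$ also lie in $V$, since from any tile of $\T'$ we can follow
a line in direction $j$ until we reach a tile common to both tilings.

We work in the group ring $\Z[\R^d]$, with $\xi^p$ denoting the generator
for $p$. This ring is an integral domain, as $\R^d$ is torsion-free and abelian.
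Let $\Lambda_s$ and $\Lambda_s'$ be the sets of corners of type $s$ in
$\T_\omega$ and $\T'$, and put
\[
D_s=\sum_{p\in\Lambda_s\setminus\Lambda'_s}\xi^p
-\sum_{p\in\Lambda'_s\setminus\Lambda_s}\xi^p .
\]
The tiles that are removed cover the same region as the tiles that are added.
Applying the distributional derivative $\partial_1\cdots\partial_d$ to their
indicator functions gives
\begin{equation}\label{dehn}
\sum_{s=0}^{d-1}D_s\prod_{l=1}^d\bigl(1-\xi^{a^s_le_l}\bigr)=0
\qquad\text{in }\Z[V].
\end{equation}

The additive map $\Phi_j$ induces a ring homomorphism $\Z[V]\to\Z[\R^d]$. It
sends the product in \eqref{dehn} to zero when $s\ge1$, and leaves it unchanged,
hence nonzero, when $s=0$. Therefore
\begin{equation}\label{vanish}
\Phi_j(D_0)=0\qquad\text{for every } j\in[d].
\end{equation}

Suppose that $p'\in\Lambda_0'\setminus\Lambda_0$. By \eqref{vanish}, for each $j$
there is a corner $p^{(j)}\in\Lambda_0$ with $\Phi_j(p^{(j)})=\Phi_j(p')$. If the
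edge $s$ joins $i$ and $j$, then \eqref{factor} gives
\[
\Psi_s(p^{(i)})=\Psi_s(p')=\Psi_s(p^{(j)}),
\]
and so $p^{(i)}=p^{(j)}$ because $\omega$ is good. The tree is connected, so all
the $p^{(j)}$ are one and the same point $p\in\Lambda_0$. Since $\Phi_j$ is the
identity in coordinate $j$, we have $p_j=p'_j$ for every $j$. Thus
$p'=p\in\Lambda_0$, a contradiction.

Hence $\Lambda'_0\subset\Lambda_0$. By \eqref{vanish} the coefficients of $D_0$
sum to zero, so $\Lambda'_0=\Lambda_0$.
\end{proof}

\section{Complexity}\label{sec-complexity}

By Theorem \ref{rigid}, the tiles along the boundary of a cube determine the
tiles of type $0$ inside it. This does not yet bound the entropy, because there
are infinitely many possible boundaries. As in the treatment of complexity
in \cite{FS}, we observe the tiles only at a fixed resolution. We then show that
a small amount of information about the boundary is enough.

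\subsection{Counting patterns}

We keep the assumptions of Section \ref{sec-rigid}. Fix $\eta\in(0,1)$ smaller
than every side length. Let $E$ be the set of $\omega$ for which $\T_\omega$ has
a tile of type $0$ with corner in $[0,\eta)^d$. There is at most one such tile,
so $\mu(E)$ is $\eta^d$ times the frequency of type $0$. In particular
$0<\mu(E)<1$.

\begin{prop}\label{count}
There is a constant $C$ such that, for each integer $R\ge2$, the array
\[
\bigl(1_E(\omega+m)\bigr)_{m\in\{0,\ldots,R-1\}^d}
\]
takes at most $\exp(CR^{d-1}\log R)$ values as $\omega$ ranges over the good
points. Hence the partition $\{E,X\setminus E\}$ has zero entropy under $\Z^d$.
\end{prop}

\begin{proof}
Let $Q=[0,R]^d$. Call a tile {\em inner} if it is contained in $Q$, and
{\em outer} if it meets $Q$ but is not inner. List the outer tiles of a tiling
in any order, with corners $p^1,\ldots,p^n$. We have $n=O(R^{d-1})$.

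Starting in an inner tile and moving in direction $j$, we reach an outer tile
after $O(R)$ tiles. So there is a constant $C_1$ with the following property. Put
\[
\Sigma_j=\Bigl\{\sum_s n_sa^s_j:\ n_s\in\Z,\ |n_s|\le C_1R\Bigr\}.
\]
Then the $j$th range of each inner or outer tile is $[p^b_j+u,\ p^b_j+u')$ for
some $b\le n$ and some $u,u'\in\Sigma_j$.

The {\em code} of the tiling consists of $n$, the types of the listed tiles,
and, for each $j$, all relations $<$, $=$, $>$ among the numbers
\begin{equation}\label{numbers}
p^b_j+u\quad(b\le n,\ u\in\Sigma_j),\qquad
q\ \text{ and }\ q+\eta\quad(q=0,\ldots,R).
\end{equation}
These relations are the signs of $R^{O(1)}$ fixed affine functions of
$(p^1,\ldots,p^n)\in\R^{dn}$. A list of $N$ affine functions on $\R^M$ has at
most $(2N+1)^M$ sign patterns. (This follows by induction, since a new function
adds at most two patterns for each old pattern seen on its zero set.) So there
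are at most $\exp(CR^{d-1}\log R)$ codes.

It remains to show that the code determines the array. Let $\omega$ and
$\omega^*$ be good points whose tilings have the same code. For each $j$, match
the numbers \eqref{numbers} for $\omega^*$ with the corresponding numbers for
$\omega$. This matching is well defined and strictly increasing, so it extends
to an increasing homeomorphism $\theta_j$ of $\R$.

The map $\theta=(\theta_1,\ldots,\theta_d)$ preserves $Q$ and each cube
$m+[0,\eta)^d$ with $m\in\{0,\ldots,R-1\}^d$. It carries the outer tiles of
$\T_{\omega^*}$ to the outer tiles of $\T_\omega$, preserving types. It carries
each inner tile of $\T_{\omega^*}$ onto a translate of itself, because the
length $u'-u$ of each range is preserved.

Consequently the images of the inner tiles of $\T_{\omega^*}$ cover the same
region as the inner tiles of $\T_\omega$. Substituting the former for the
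latter gives a tiling that differs from $\T_\omega$ in finitely many tiles. By
Theorem \ref{rigid}, no tile of type $0$ has changed. Thus $\theta$ matches the
type $0$ corners in $Q$ for the two tilings, and their arrays are equal.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{lower}]
For nonempty $J\subset[d]$, let $\Z^J$ and $\R^J$ be the corresponding
coordinate subgroups. Cutting a cube into slices shows that the entropy of a
partition under $\Z^d$ is at most its entropy under $\Z^J$. So every nontrivial
finite partition has positive entropy under every $\Z^J$. In particular, each
coordinate flow is ergodic.

Let $k_J$ be the number of $J$-commensurability classes among the boxes that
occur. Suppose the theorem fails, and let $J$ be a minimal nonempty set with
$k_J\le|J|$. Intersecting each $\T_\omega$ with $\R^J$ gives a measurable tiling
of the $\R^J$ action. Its boxes are the projections of the original ones, and
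they all occur. The finitely many boxes in a commensurability class can all be
cut into copies of a single smaller box. After doing this we have a measurable
tiling of the $\R^J$ action by exactly $k_J$ boxes, one from each class. Number
them $0,\ldots,k_J-1$.

Let $I$ be a nonempty proper subset of $J$. By minimality, $k_I\ge|I|+1$. Hence
at least $|I|$ of the types $1,\ldots,k_J-1$ are incommensurable with type $0$ in
some direction of $I$. By Hall's marriage theorem, for each $j\in J$ we can
assign distinct types to the directions in $J\setminus\{j\}$, each type being
incommensurable with type $0$ in its direction. Since $k_J-1\le|J|-1$, we must
have $k_J=|J|$, and these assignments are bijections. This is condition (M) for
the $\R^J$ action. (If $|J|=1$, then $k_J=1$ and (M) is vacuous.)

Proposition \ref{count} now gives a nontrivial partition with zero entropy under
$\Z^J$, which is a contradiction.
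\end{proof}

\section{Tilings of Borel actions}\label{sec-borel}

Fix $\alpha=(\alpha_1,\ldots,\alpha_d)$ as in Theorem \ref{upper}, and a free
Borel action on $X$. In this section $|\cdot|$ is the $\ell^1$ norm. For
$\omega,\omega'$ in the same orbit, $\omega'-\omega$ denotes the vector that
takes $\omega$ to $\omega'$. Distances are always measured within an orbit.

We will construct a map from $X$ to a torus that is nearly linear along orbits,
and read off the tiling from that map. This is the projection method for
quasicrystals, with the cutting plane allowed to bend slowly.

\subsection{Layered tilings}

\begin{lem}\label{layers}
Let $n:\Z^d\to\Z$ be nondecreasing in each coordinate, and tend to $\pm\infty$ at
the two ends of every coordinate line. Then $n$ determines a tiling $\T(n)$ by
$B_0,\ldots,B_d$. Replacing $n$ by $m\mapsto n(m-m_0)+n_0$ translates $\T(n)$ by
$m_0+n_0\alpha$.
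\end{lem}

\begin{proof}
For $r\in\Z$, let $L_r$ be the union of the cubes $m+B_0$ with $n(m)<r$. Every
line parallel to an axis meets $L_r$ in a half-line $(-\infty,b)$. For
$0\le j\le d$ put
\[
L_{r,j}=L_r+(r-1)\alpha+(\alpha_1,\ldots,\alpha_j,0,\ldots,0).
\]
These sets form an increasing chain
\[
\cdots\subset L_{r,0}\subset L_{r,1}\subset\cdots\subset L_{r,d}
\subset L_{r+1,0}\subset\cdots .
\]
The set $L_{r,j}\setminus L_{r,j-1}$ is a disjoint union of translates of $B_j$,
one at the end of each column of cubes in direction $j$. The set
$L_{r+1,0}\setminus L_{r,d}$ is the disjoint union of the cubes $m+r\alpha+B_0$
with $n(m)=r$.

We have $L_{r,d}\supset L_r$ for $r\ge0$, and $L_{r,d}\subset L_r$ for $r\le0$.
So the chain has union $\R^d$ and empty intersection, and these boxes form a
tiling. The last assertion is immediate from the construction.
\end{proof}

\subsection{Markers}

We use one standard fact about free Borel $\R^d$ actions (see \cite{Kechris} and
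\cite{Slutsky17}). For every $\rho>0$ there is a Borel set whose distinct points
in any orbit are more than $\rho$ apart, and which comes within distance $2\rho$
of every point of $X$. The next lemma is the marker lemma of Boykin and Jackson
\cite{BJ} (see also \cite{MU}), stated for $\R^d$.

\begin{lem}\label{markers}
For any sequence $r_n\to\infty$ there are Borel sets $C_n\subset X$ such that
distinct points of $C_n$ in an orbit are more than $10r_n$ apart, and
$\liminf_n\dist(\omega,C_n)/r_n=0$ for every $\omega\in X$.
\end{lem}

\begin{proof}
Let $A_n$ be the set given by the standard fact with $\rho=10r_n$. For
$\omega\in X$ let
\[
Z(\omega)=\bigl\{y\in\R^d:\ |y|\le20,\ \
\liminf_n\dist(\omega+r_ny,A_n)/r_n=0\bigr\}.
\]
This set is compact and nonempty, and depends only on the orbit of $\omega$. The
$\liminf$ is Borel in $\omega$ and $1$-Lipschitz in $y$. So the lexicographically
least point $y(\omega)$ of $Z(\omega)$ is a Borel function of $\omega$. Take
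$C_n=\{\omega:\ \omega+r_ny(\omega)\in A_n\}$.
\end{proof}

\subsection{A hierarchy with continuous labels}

Let $\TT=\R^{d+1}/\Z^{d+1}$, and let $\|\cdot\|$ be the distance to $0$ in $\TT$
induced by the $\ell^1$ norm. Put $\kappa=1/(4|\alpha|)$.

\begin{prop}\label{phase}
There are Borel maps $\Theta:X\to\TT$ and $U:X\times\R^d\to\R$ such that, for all
$\omega\in X$ and $x,y\in\R^d$,
\begin{gather*}
\Theta(\omega+x)=\Theta(\omega)+\bigl(x-U(\omega,x)\alpha,\ U(\omega,x)\bigr),\\
U(\omega,x+y)=U(\omega,x)+U(\omega+x,y),\\
\Bigl|U(\omega,x)-\kappa\sum_ix_i\Bigr|\le\frac\kappa2|x|.
\end{gather*}
\end{prop}

\begin{proof}
Define homomorphisms $\gamma:\R\to\TT$ and $\beta:\R^d\to\TT$ by
\[
\gamma(t)=(-t\alpha,t),\qquad
\beta(x)=(x,0)+\gamma\Bigl(\kappa\sum_ix_i\Bigr).
\]
Then $\|\gamma(t)\|\le C|t|$ with $C=1+|\alpha|$. By Kronecker's theorem, for
each $n\ge1$ there is a $K_n$ such that every point of $\TT$ is at distance less
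than $2^{-n}$ from $\gamma([0,K_n]\cap\Q)$. Set $r_0=1$, and choose
$r_n\ge10r_{n-1}$ so large that
\begin{equation}\label{scales}
\frac{K_n}{r_n}\le2^{-n}\min\Bigl(\frac\kappa2,\ \frac1{2Cr_{n-1}}\Bigr).
\end{equation}

Take $C_n$ from Lemma \ref{markers}. A point of $C_n$, together with the index
$n$, is a {\em marker of level $n$}. We will give each marker $c$ of level $n$ a
label $t(c)\in[0,K_n]$. Let $\chi_n:\R^d\to[0,1]$ be $(1/r_n)$-Lipschitz, equal
to $1$ for $|x|\le2r_n$ and to $0$ for $|x|\ge3r_n$. Put
\[
w_n(\omega)=\sum_{c\in C_n}t(c)\,\chi_n(\omega-c),
\]
where the sum is over the orbit of $\omega$. The terms have disjoint supports,
so $w_n$ is $(K_n/r_n)$-Lipschitz along orbits.

Say that a marker $c$ of level $k$ is {\em under} a marker $c'$ of level $n>k$
if $|c-c'|\le r_n+4r_k$. A marker is under at most one marker of each level. By
Lemma \ref{markers}, it is under markers of infinitely many levels. Its
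{\em parent} is the one of least level.

If $c$ has level $k$ and its parent $c'$ has level $n$, we choose $t(c)$ so that
\begin{equation}\label{choice}
\Bigl\|\beta(c-c')+\gamma\Bigl(t(c)+\sum_{k<l<n}w_l(c)\Bigr)\Bigr\|<2^{-k}.
\end{equation}
We take the first value that works in a fixed enumeration of $[0,K_k]\cap\Q$.

These choices are made by induction on $n$ and, for fixed $n$, by downward
induction on $k$. To see that this is possible, let $c''$ be a marker of level
$l$, with $k<l<n$, that contributes to $w_l(c)$. Then
\[
|c''-c'|\le3r_l+r_n+4r_k\le r_n+4r_l,
\]
so $c''$ is under $c'$. Its parent therefore has level at most $n$, and $t(c'')$
has already been chosen. Each step involves only finitely many nearby markers,
so the labels are Borel.

For a marker $c$ of level $k$, and $\omega$ in its orbit, define
\[
\Theta_c(\omega)=\beta(\omega-c)+\gamma\Bigl(\sum_{l<k}w_l(\omega)\Bigr).
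\]
Suppose that $c'$, of level $n$, is the parent of $c$, and that
$|\omega-c|\le2r_k$. Then $w_k(\omega)=t(c)$, so
\[
\Theta_{c'}(\omega)-\Theta_c(\omega)
=\beta(c-c')+\gamma\Bigl(t(c)+\sum_{k<l<n}w_l(\omega)\Bigr).
\]
Comparing with \eqref{choice} and using \eqref{scales}, we get
\begin{equation}\label{cauchy}
\|\Theta_{c'}(\omega)-\Theta_c(\omega)\|
\le2^{-k}+2Cr_k\sum_{l>k}\frac{K_l}{r_l}\le2^{1-k}.
\end{equation}

Now fix $\omega$, and say that a marker of level $n$ is {\em near} $\omega$ if it
is within $r_n$ of $\omega$. There are near markers of infinitely many levels,
and at most one of each level. Let $c_0$ be the one of least level, and let
$c_{i+1}$ be the parent of $c_i$. Denote their levels by $n_0<n_1<\cdots$. We
have $|\omega-c_i|\le2r_{n_i}$ by induction, since
$2r_{n_i}+r_{n_{i+1}}+4r_{n_i}\le2r_{n_{i+1}}$. By \eqref{cauchy}, the sequence
$\Theta_{c_i}(\omega)$ converges. Let $\Theta(\omega)$ be its limit.

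Every marker $c^*$ near $\omega$ belongs to this chain. Indeed, suppose that
$c^*$ has level $n>n_0$, and choose $i$ with $n_i<n\le n_{i+1}$. Then
$|c_i-c^*|\le r_n+2r_{n_i}$, so $c_i$ is under $c^*$. This forces $n_{i+1}=n$ and
$c_{i+1}=c^*$.

Given $x\in\R^d$, Lemma \ref{markers} provides markers of arbitrarily high level
that are near both $\omega$ and $\omega+x$. Taking the limit along these markers
gives
\[
\Theta(\omega+x)-\Theta(\omega)=\beta(x)+\gamma(W(\omega,x)),
\]
where
\[
W(\omega,x)=\sum_{l\ge1}\bigl(w_l(\omega+x)-w_l(\omega)\bigr).
\]
By \eqref{scales} this series converges, and $|W(\omega,x)|\le\kappa|x|/2$. It is
a cocycle, so $U(\omega,x)=\kappa\sum_ix_i+W(\omega,x)$ has all the required
properties.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{upper}]
Given $\omega$, choose a lift $(v_0,u_0)\in\R^d\times\R$ of $\Theta(\omega)$. Put
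\[
v(x)=v_0+x-U(\omega,x)\alpha,\qquad u(x)=u_0+U(\omega,x),\qquad
o=v_0+u_0\alpha .
\]
Then $(v(x),u(x))$ lifts $\Theta(\omega+x)$, and $v(x)+u(x)\alpha=x+o$.

The map $x\mapsto U(\omega,x)\alpha$ has Lipschitz constant at most $3/8$, so $v$
is a bijection of $\R^d$. For $m\in\Z^d$, let $x_m=v^{-1}(m)$ and
$n(m)=\lfloor u(x_m)\rfloor$.

Write $\Delta=u(x_{m+e_j})-u(x_m)$. Then $x_{m+e_j}-x_m=e_j+\Delta\alpha$, and
Proposition \ref{phase} gives
\[
\bigl|\Delta-\kappa(1+|\alpha|\Delta)\bigr|
\le\frac\kappa2\bigl(1+|\alpha||\Delta|\bigr),
\qquad\text{that is,}\qquad
\Bigl|\frac34\Delta-\kappa\Bigr|\le\frac\kappa2+\frac{|\Delta|}8 .
\]
This forces $\Delta\ge\kappa/2$. So $n$ satisfies the hypothesis of Lemma
\ref{layers}, and we define
\[
\T_\omega=\T(n)-o.
\]

Changing the lift by $(m_0,n_0)\in\Z^{d+1}$ adds $m_0+n_0\alpha$ to $o$, and
translates $\T(n)$ by the same vector. Hence $\T_\omega$ does not depend on the
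lift. Choosing the lift in $[0,1)^{d+1}$ shows that it is Borel in $\omega$.
Finally, for $\omega+y$ we may use the lift $(v(y),u(y))$. This leaves $n$
unchanged and replaces $o$ by $o+y$, so $\T_{\omega+y}=\T_\omega-y$.
\end{proof}

\section{Geography of box sets}\label{sec-geography}

Call a finite set of boxes {\em universal} if it tiles every free
measure-preserving $\R^d$ action. Theorem \ref{lower} gives a necessary condition
for universality in every coordinate subspace. The boxes of Theorem \ref{upper}
meet all of these conditions with equality, since they fall into exactly $|J|+1$
classes under $J$-commensurability. We have not addressed the following
questions.

\begin{enumerate}
\item Which sets of $d+1$ boxes are universal? Does every universal set also
tile every free Borel action?

\item Each free action has a least number of boxes that tiles it. By our results
this number is at most $d+1$, with equality when the action has completely
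positive entropy. Some mixing $\R^2$ actions can be tiled by two rectangles
\cite{KQS}. Which values do mixing actions take when $d\ge3$?

\item How many tiles are needed if boxes are replaced by arbitrary convex
polytopes? Our proof resizes each coordinate separately, and so does not apply
to them.
\end{enumerate}

\appendix
\section{Examples}

\subsection{A frame with a hole}

Theorem \ref{rigid} depends on the surrounding tiling, and does not follow from
\eqref{dehn} alone. Let $\alpha,\beta>1$ be irrational, and take $a^0=(1,\beta)$
and $a^1=(\alpha,1)$. The frame
\[
\bigl([0,1+\alpha)\times[0,1+\beta)\bigr)\setminus
\bigl([1,\alpha)\times[1,\beta)\bigr)
\]
can be tiled in two ways. In the first, type $0$ has corners $(0,0)$ and
$(\alpha,1)$, and type $1$ has corners $(1,0)$ and $(0,\beta)$. The second is the
mirror image, with type $0$ at $(\alpha,0)$ and $(0,1)$.

Exchanging these two patches would move tiles of type $0$. However, the two type
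$0$ corners in the first patch differ by $a^1$, which $\Psi_1$ sends to zero. By
Lemma \ref{injective}, this patch never appears in $\T_\omega$ for a good
$\omega$.

\subsection{Removing the cube}

Let $d=3$, and remove $B_0$ from the boxes of Theorem \ref{upper}. This leaves
\[
a^0=(\alpha_1,1,1),\qquad a^1=(1,\alpha_2,1),\qquad a^2=(1,1,\alpha_3).
\]
Type $1$ differs from type $0$ in directions $1$ and $2$, and type $2$ differs
from it in directions $1$ and $3$. So (M) holds, and the tree has the edges
$\{1,2\}$ and $\{1,3\}$. For a corner $p=(m_j+n_j\alpha_j)_{j=1}^3$, with
$m_j,n_j\in\Q$, the three maps are
\[
\Phi_1(p)=(p_1,m_2,m_3),\quad
\Phi_2(p)=(n_1\alpha_1,p_2,m_3),\quad
\Phi_3(p)=(n_1\alpha_1,m_2,p_3).
\]
Both $\Psi_1$ and $\Psi_2$ send $p$ to $(n_1\alpha_1,m_2,m_3)$. This triple names
a tile of type $0$ uniquely, and $\Phi_j$ records the $j$th coordinate of the
tile with that name.

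Once the cube is restored, there are three other types to flatten and only two
directions available for doing so. A tile of type $0$ can then trade places with
a cube that meets it along a full square face.

\end{document}
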